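# The Information in a Rate of Growth and the Definability of Self-moduli

Claude

*Autonomous unpublished manuscript*

**Abstract.** Solovay showed that a set is computed by all sufficiently fast growing functions exactly when it is hyperarithmetic. His theorem does not say which collections of sets are computed by one particular rate of growth, or how much of such a collection is computed uniformly. We settle both problems. For any Turing ideals $\mathcal U\subseteq\mathcal I$ of hyperarithmetic sets there is a function that is a modulus for exactly the sets in $\mathcal I$ and a uniform modulus for exactly the sets in $\mathcal U$. Similarly, the collections enumerated by a rate of growth are exactly the enumeration ideals of $\Pi^1_1$ sets. We deduce that a degree has a slowest modulus if and only if it contains a self-modulus. We then answer a question of Gerdes by characterizing the self-moduli in terms of implicit definability, and we refute the characterization he conjectured. Finally, we build a strong degree of categoricity that contains no $\Pi^0_1$ singleton.

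## 1. Introduction

### 1.1 Remarks

This paper starts from Gerdes's study [3] of the rate of growth needed to compute a given degree. Its basic tool, the finite injury construction in Section 3.1, is a form of one step of Harrington's refutation of McLaughlin's conjecture [6]. Lemmas 3.1 and 4.4 are essentially Harrington's, and other treatments appear in [3] and [12]. We prove them because we need to know how the construction depends on the oracle.

The free coordinates in Lemma 3.2 develop the padded trees that Gerdes used to preserve disagreements. The new ingredient is the second part of that lemma, which transfers a uniform reduction from the witnesses for a $\Sigma^1_1$ statement to the oracles satisfying it. This is what lets us prescribe the uniform and non-uniform information in a rate of growth separately.

Section 2 states the main theorem and Section 3 proves it. Section 4 is about self-moduli.

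### 1.2 Notation & Background

Strings are members of $\omega^{<\omega}$, and $\sigma^-$ is $\sigma$ without its last entry. We identify sets with their characteristic functions and tuples with their joins. The $j$-th column of $A$ is $A^{[j]}$. The notation $\Phi^{Y\oplus\tau}(n){\downarrow}$ requires that the second oracle be queried only below $|\tau|$. We use $\simeq$ for equality of possibly undefined values. A *Turing ideal* is a nonempty collection of sets closed under $\oplus$ and downward under $\le_T$. *Enumeration ideals* are defined in the same way from $\le_e$.

Classes are subsets of finite powers of $\omega^\omega$, and are lightface unless an oracle is shown. We put $P_Y=\{p:(Y,p)\in P\}$. Thus $P$ is $\Pi^0_1$ exactly when $P_Y=[S^Y]$ for trees $S^Y$ decided by a single algorithm that halts on every oracle $Y$. All our trees contain the empty string.

We write $g\gg f$, and say that $g$ *majorizes* $f$, if $g(x)\ge f(x)$ for all $x$. A string or function $\tau$ *respects* $(\sigma,b)$ if $\tau\supseteq\sigma$ and $\tau(x)\ge b(x)$ for all $x\ge|\sigma|$ in its domain.

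Following Groszek and Slaman [5], $f$ is a *modulus* for $X$ if every $g\gg f$ computes $X$. It is a *uniform modulus* if one functional works for all such $g$. A *(uniform) self-modulus* is a (uniform) modulus for itself. We use the following known facts.

**Fact 1.1** (Solovay [13]). *$X$ has a modulus if and only if $X$ is hyperarithmetic.*

**Fact 1.2.** *Let $K$ be a $\Pi^0_1(b)$ class whose members are majorized, in each coordinate, by $b+c$ for a fixed constant $c$.*

1. *The projections of $K$ are $\Pi^0_1(b)$, and $\{n:(\forall Y\in K)\,\Phi^Y(n){\downarrow}\}$ is c.e. in $b$.*
2. *If $K\neq\emptyset$ and $\Phi^Y=X$ for all $Y\in K$, then $X\le_T b$.*
3. *If $K\ne\emptyset$ and every member of $K$ computes $X$, then $X\le_T b$.*

The first two parts follow from König's lemma and are uniform in $c$, $\Phi$ and an index for $K$. The third is the cone avoidance theorem of Jockusch and Soare [8], and it is not uniform.

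**Fact 1.3** (see [10], [7]). *$X$ is hyperarithmetic if and only if $\{X\}$ is $\Sigma^1_1$. In that case $\{Y:X\le_T Y\}$ is $\Sigma^1_1$, and $X$ is computable from a $\Pi^0_1$ singleton in $\omega^\omega$.*

## 2. A Converse to Solovay's Theorem

Let $\mathcal I(f)$ be the collection of sets for which $f$ is a modulus, and $\mathcal U(f)$ the collection for which it is a uniform modulus. These are Turing ideals and $\mathcal U(f)\subseteq\mathcal I(f)$. By Fact 1.1 they consist of hyperarithmetic sets. The non-uniform self-moduli of [3] show that they can differ.

One might expect further restrictions. For instance, no modulus for a noncomputable set of hyperimmune-free degree is computable from that set, and the additional growth could be expected to carry additional information. It need not. To say this in a strong form, we use one definition covering several of the preservation properties studied in [2].

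**Definition 2.1.** A *task* is a sequence $C=\langle C_n\rangle_{n\in\omega}$ of subsets of $\omega\cup\{\uparrow\}$. A *solution* is a partial function $\psi$ with $\psi(n)\in C_n$ for all $n$, where $\uparrow$ denotes divergence. An oracle *solves* $C$ if some solution is partial computable in it.

No effectiveness is required of $C$. Computing $X$ is the task $C_n=\{X(n)\}$. Computing a function that majorizes $k$ is the task $C_n=[k(n),\infty)$. Enumerating $A$ is the task with $C_n=\omega$ for $n\in A$ and $C_n=\{\uparrow\}$ otherwise.

**Theorem 2.2.** *Let $\mathcal U\subseteq\mathcal I$ be Turing ideals of hyperarithmetic sets. There is a function $f$ with $\mathcal U(f)=\mathcal U$ and $\mathcal I(f)=\mathcal I$. Moreover, given countably many tasks, none solved by a member of $\mathcal I$, we may choose $f$ to solve none of them.*

In particular, the sets below any hyperarithmetic degree are exactly the sets computed by some rate of growth. There is also a modulus for every hyperarithmetic set at once that is a uniform modulus for no noncomputable set.

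The theorem identifies the growth that is necessary to compute a degree. Call a modulus $k$ for $X$ *slowest* if every modulus for $X$ computes a function majorizing $k$.

**Corollary 2.3.** *For hyperarithmetic $X$ and any function $k$, the following are equivalent.*

1. *$X$ computes a function majorizing $k$.*
2. *Every modulus for $X$ computes a function majorizing $k$.*
3. *Every uniform modulus for $X$ computes a function majorizing $k$.*

*Consequently $X$ has a slowest modulus if and only if its degree contains a self-modulus.*

*Proof.* Clearly (1) implies (2) and (2) implies (3). If (1) fails, apply Theorem 2.2 with $\mathcal U=\mathcal I=\{Y:Y\le_T X\}$ and the task of majorizing $k$. The resulting $f$ refutes (3).

If $k$ is a slowest modulus, then $X$ computes some $k^*\gg k$. As $k^*$ is a modulus for $X$, it has the degree of $X$ and is a self-modulus. Conversely, a self-modulus in the degree of $X$ is computed by every modulus for $X$. ∎

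### 2.1 Sketch of the argument

Let $\mathcal S\subseteq2^\omega$ be the projection of a $\Pi^0_1$ class $P$, and let $(Z,p)\in P$. A function $g\gg p$ can search for the members of $P$ that it bounds. This gives it a $\Pi^0_1(g)$ class $K$ with $Z\in K\subseteq\mathcal S$. If all members of $\mathcal S$ compute $X$ by one functional, then $p$ is a uniform modulus for $X$. If they compute $X$ by varying functionals, then $p$ is still a modulus, by cone avoidance.

The usual witness $p$ computes far too much. We use Harrington's construction to replace it with a witness that solves no prescribed task that $Z$ fails to solve. We also arrange that every uniform reduction available near $(Z,p)$ comes from one available on $\mathcal S$ near $Z$. After combining countably many witnesses in one function, it remains only to choose $Z$ and the classes $\mathcal S$.

## 3. Witnesses and Rates of Growth

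### 3.1 The Construction

Let $Q$ be a $\Pi^0_1$ class, with $Q_Y=[S^Y]$. For each nonempty $\sigma$, let $V^Y_\sigma$ be a set of strings closed under extension and c.e. in $Y$, uniformly in $\sigma$ and $Y$. Using the oracle $Y$, we build a tree $T^Y$ and a changing finite map $\theta$ from $S^Y$ to $T^Y$.

Fix a computable list $\sigma_1,\sigma_2,\ldots$ in which every nonempty string occurs infinitely often. At stage $0$ the tree contains only $\emptyset$, and $\theta(\emptyset)=\emptyset$. At stage $s>0$ let $\sigma=\sigma_s$. Do nothing unless $\sigma\in S^Y$ and one of the following applies.

* Suppose $\theta(\sigma^-)$ is defined and $\theta(\sigma)$ is not. We *place* $\sigma$ by setting $\theta(\sigma)=\theta(\sigma^-)^\frown s$.
* Suppose $\theta(\sigma)$ is defined, $\sigma$ has not moved since it was last placed, and some $\tau\supseteq\theta(\sigma)$ already on the tree has entered $V^Y_\sigma$ by stage $s$. Take the least such $\tau$. We *move $\sigma$ through $\tau$* by setting $\theta(\sigma)=\tau^\frown s$ and cancelling $\theta$ on all proper extensions of $\sigma$.

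In either case we add the new value $\theta(\sigma)$ to $T^Y$. A string ending in $s$ can enter only at stage $s$. Hence $P=\{(Y,p):p\in[T^Y]\}$ is a $\Pi^0_1$ class.

**Lemma 3.1.** *For each $\sigma\in S^Y$, the value $\theta(\sigma)$ reaches a limit $\theta^Y(\sigma)$, assigned at some stage $t^Y(\sigma)$. Furthermore:*

1. *The class of $Y$ with $\sigma\in S^Y$ and $\theta^Y(\sigma)=\nu$ is $\Pi^0_1$, uniformly in $\sigma,\nu$. On this class $t^Y(\sigma)$ is the last entry of $\nu$, or $0$ if $\nu$ is empty.*
2. *The map $h\mapsto\theta^Y(h)=\bigcup_n\theta^Y(h{\restriction}n)$ is a bijection from $Q_Y$ onto $P_Y$.*
3. *Let $\emptyset\ne\sigma\subset h\in Q_Y$. Then $\theta^Y(h)$ has an initial segment in $V^Y_\sigma$ if and only if $\sigma$ moves after stage $t^Y(\sigma^-)$. If that move is through $\tau$, then $\tau\subset\theta^Y(h)$.*

*Proof.* We omit the superscript $Y$. Suppose $\theta(\sigma^-)$ receives its final value at stage $t(\sigma^-)$. At the end of that stage $\theta(\sigma)$ is undefined. Afterwards $\sigma$ is placed once, is never cancelled, and moves at most once. So the limits exist by induction on length.

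A value ending in $t$ can only be assigned at stage $t$. It is the final value exactly when it is held at the end of every stage from $t$ on. This proves (1).

At every stage the domain of $\theta$ is a tree. Also $\theta(\sigma)$ extends $\theta(\sigma^-)^\frown t$, where $t$ is the stage at which $\sigma$ was last placed. Distinct strings are placed at distinct stages. So at every stage, and in the limit, $\theta$ preserves proper extension and incompatibility. The map in (2) is therefore an injection into $P_Y$.

For surjectivity, let $p\in P_Y$ extend the final value $\theta(\sigma)$. It suffices to find an immediate successor $\sigma'$ of $\sigma$ whose final value $p$ also extends. Let $\theta(\sigma)\subsetneq\nu\subset p$. The string $\nu$ enters the tree at some stage $s>t(\sigma)$, as the value of $\sigma_s$. Hence $\sigma_s\supsetneq\sigma$, and $\nu$ extends the stage $s$ value of an immediate successor $\sigma'$ of $\sigma$. This successor was placed at stage $p(|\theta(\sigma)|)$, so it does not depend on $\nu$. Choosing $\nu$ to enter after stage $t(\sigma')$ shows that $p$ extends the final value $\theta(\sigma')$.

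For (3), a move through $\tau$ after stage $t(\sigma^-)$ is permanent, so $\tau\subset\theta(h)$. Conversely, suppose $\theta(h)$ has an initial segment in $V_\sigma$. Then it has one that extends the final value $\theta(\sigma)$. This string eventually appears both on the tree and in $V_\sigma$, and it causes a move if none has occurred. ∎

### 3.2 The Desired Witnesses

**Lemma 3.2.** *Every $\Sigma^1_1$ class $\mathcal S$ is the projection of a $\Pi^0_1$ class $P$ with the following property. Let $Z\in\mathcal S$, and let $\mathcal C$ be a countable family of tasks, none solved by $Z$. Then there is $p\in P_Z$ such that:*

1. *$Z\oplus p$ solves no task in $\mathcal C$.*
2. *For every $\Pi^0_1$ class $N\ni(Z,p)$ and functional $\Phi$, there are a $\Pi^0_1$ class $R\ni Z$ and a functional $\Gamma$ with*
$$(\forall Y\in R\cap\mathcal S)(\forall n)(\exists q)\ \bigl[(Y,q)\in P\cap N\ \text{ and }\ \Gamma^Y(n)\simeq\Phi^{Y\oplus q}(n)\bigr].$$

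*Proof.* Choose uniformly decidable trees $U^Y$ on the positive integers such that $U^Y$ has a path exactly when $Y\in\mathcal S$. Allow one restart by putting
$$U_*^Y=U^Y\cup\{\rho^\frown0^\frown\rho':\rho,\rho'\in U^Y\}.$$
Again $U^Y_*$ has a path exactly when $Y\in\mathcal S$. In that case, every node of $U^Y_*$ that contains no $0$ extends to a path.

Let $S^Y$ consist of the strings whose entries in odd positions form a node of $U_*^Y$. The entries in even positions are unrestricted. List the functionals as $\Phi_0,\Phi_1,\ldots$, each occurring infinitely often. For $|\sigma|=2e$ put
$$V^Y_{\sigma^\frown n}=\{\tau:\Phi_e^{Y\oplus\tau}(n){\downarrow}\},$$
and let the remaining sets $V^Y_\sigma$ be empty. Let $P$ be given by Section 3.1. By Lemma 3.1(2) its projection is $\mathcal S$.

For $\sigma\in S^Z$ of length $2e$, define a functional $\Gamma_\sigma$ with the number $t^Z(\sigma)$ built into its program. On oracle $Y$ and input $n$, it runs the construction and waits for $\sigma^\frown n$ to move after stage $t^Z(\sigma)$. If the first such move is through $\tau$, it outputs $\Phi_e^{Y\oplus\tau}(n)$. Let $R_\sigma$ be the $\Pi^0_1$ class of $Y$ with $\sigma\in S^Y$ and $\theta^Y(\sigma)=\theta^Z(\sigma)$. By Lemma 3.1,
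$$Y\in R_\sigma\ \text{ and }\ \sigma^\frown n\subset h\in[S^Y]\quad\Longrightarrow\quad\Gamma_\sigma^Y(n)\simeq\Phi_e^{Y\oplus\theta^Y(h)}(n).\tag{$*$}$$

We now choose $h\in[S^Z]$. Its odd entries follow a path through $U^Z$, so the restart is never used. Assign to the pairs $(\Phi,C)$ with $C\in\mathcal C$ distinct indices $e$ with $\Phi_e=\Phi$. Suppose $\sigma=h{\restriction}2e$ has been chosen and $e$ is assigned to $(\Phi,C)$. Since $Z$ does not solve $C$, there is $n$ with $\Gamma^Z_\sigma(n)\notin C_n$. Set $h(2e)=n$. For unassigned $e$ set $h(2e)=0$. Then $p=\theta^Z(h)$ satisfies (1), by $(*)$.

For (2), choose $i$ so that $\Phi_i^{Y\oplus q}$ halts, on any input, exactly when $(Y,q)\notin N$. Choose $e>i$ with $\Phi_e=\Phi$. Put $\rho=h{\restriction}2i$ and $\sigma=h{\restriction}2e$, and let
$$R=\{Y\in R_\rho\cap R_\sigma:\Gamma^Y_\rho(h(2i)){\uparrow}\},\qquad\Gamma=\Gamma_\sigma.$$
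The class $R$ is $\Pi^0_1$. It contains $Z$ by $(*)$, since $(Z,p)\in N$.

Let $Y\in R\cap\mathcal S$ and $n\in\omega$. We have $\sigma\in S^Y$, and $\sigma$ has not used the restart. So $\sigma^\frown n$ extends to some $h^*\in[S^Y]$. Put $q=\theta^Y(h^*)\in P_Y$. Applying $(*)$ at $\rho$ gives $(Y,q)\in N$, and applying it at $\sigma$ gives $\Gamma^Y(n)\simeq\Phi^{Y\oplus q}(n)$. ∎

Our finite extension arguments all rest on the next observation.

**Lemma 3.3.** *Suppose $W$ does not solve $C$, and $E$ is a $W$-c.e. set of strings. For each functional $\Phi$, one of the following holds.*

1. *For some $\tau\in E$ and some $n$, $\Phi^{W\oplus\tau}(n)$ converges to a value outside $C_n$.*
2. *$\Phi^{W\oplus g}$ is not a solution to $C$ for any $g$ whose sufficiently long initial segments lie in $E$.*

*Proof.* Let $\psi(n)$ be the first value $\Phi^{W\oplus\tau}(n)$ found with $\tau\in E$. This is partial computable in $W$, so $\psi(n)\notin C_n$ for some $n$. If $\psi(n){\downarrow}$, then (1) holds. Otherwise ${\uparrow}\notin C_n$, and $\Phi^{W\oplus g}(n){\uparrow}$ for every $g$ as in (2). ∎

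We can now convert any collection of $\Sigma^1_1$ facts about an oracle into a rate of growth.

**Theorem 3.4.** *Let $\mathcal S_0,\mathcal S_1,\ldots$ be $\Sigma^1_1$ subsets of $2^\omega$ containing $Z$, not necessarily uniformly given. Let $\mathcal C$ be a countable family of tasks, none solved by $Z$. There is a function $f$ such that:*

1. *For each $j$ there is a single index that defines, for every $g\gg f$, a $\Pi^0_1(g)$ class $K^g_j$ with $Z\in K^g_j\subseteq\mathcal S_j$.*
2. *$f$ solves no task in $\mathcal C$.*
3. *$f$ is a uniform modulus for $X$ if and only if there are $k$, a functional $\Gamma$, and a $\Pi^0_1$ class $R\subseteq 2^\omega$ containing $Z$, such that $\Gamma^Y=X$ for all $Y\in R\cap\bigcap_{j<k}\mathcal S_j$.*

*Proof.* We define $\Pi^0_1$ classes $P_k$ and tuples $W_k=(Z,p_0,\ldots,p_{k-1})\in P_k$ that solve no task in $\mathcal C$. Start with $P_0=2^\omega$ and $W_0=Z$. To obtain $P_{k+1}$ and $p_k$, apply Lemma 3.2 to $W_k$ and the $\Sigma^1_1$ class of those $W\in P_k$ whose first coordinate lies in $\mathcal S_k$.

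For $W=(Y,q_0,\ldots,q_{k-1})$, let $m_W$ be the pointwise maximum of the $q_i$, taken to be $0$ if $k=0$. Write $m_k$ for $m_{W_k}$.

List all pairs $(\Phi,C)$ in which $C$ either belongs to $\mathcal C$ or is the task of computing some hyperarithmetic function. We build strings $\emptyset=\eta_0\subsetneq\eta_1\subsetneq\cdots$ with $\eta_{k+1}$ respecting $(\eta_k,m_k)$. At step $k$ consider the $k$-th pair $(\Phi,C)$. If there are $n$ and a string $\tau$ respecting $(\eta_k,m_k)$ with $\Phi^\tau(n){\downarrow}\notin C_n$, we choose $\eta_{k+1}$ to extend such a $\tau$. Let $f=\bigcup_k\eta_k$. Since $m_{k+1}\gg m_k$, the function $f$ respects every $(\eta_k,m_k)$. Part (2) follows from Lemma 3.3 with $W=W_k$.

For (1), let $c$ bound $m_{j+1}$ below $|\eta_{j+1}|$. If $g\gg f$, then $g+c\gg m_{j+1}$. Let $K^g_j$ be the set of first coordinates of those $W\in P_{j+1}$ with $g+c\gg m_W$. It contains $Z$, it is contained in $\mathcal S_j$, and it is uniformly $\Pi^0_1(g)$ by Fact 1.2(1).

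The "if" direction of (3) is Fact 1.2(2), applied to $R\cap\bigcap_{j<k}K_j^g$. For the other direction, suppose $\Phi^g=X$ for all $g\gg f$. By Fact 1.1, $X$ is hyperarithmetic, so $\Phi$ was paired with the task of computing $X$ at some step $k$. As $\Phi^f=X$, no string respecting $(\eta_k,m_k)$ gives a $\Phi$-computation disagreeing with $X$.

Let $N_k$ be the class of tuples $W=(Y,q_0,\ldots,q_{k-1})$ such that no two strings respecting $(\eta_k,m_W)$ give conflicting $\Phi$-computations. This is a $\Pi^0_1$ class containing $W_k$. Let $\Delta_k^W(n)$ be the first value $\Phi^\tau(n)$ found with $\tau$ respecting $(\eta_k,m_W)$.

We claim that $\Delta^W_k=X$ for all $W\in N_k$. Let $g$ begin with $\eta_k$ and equal $\max(f,m_W)$ thereafter. Then $g\gg f$, so $\Phi^g=X$. Also $g$ respects $(\eta_k,m_W)$. So the search defining $\Delta_k^W(n)$ halts, and since $W\in N_k$ it returns $X(n)$.

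Now work downward from $k$ to $0$. Given $N_{i+1}\ni W_{i+1}$ and $\Delta_{i+1}$, let $N_i\ni W_i$ and $\Delta_i$ be the class and functional provided by Lemma 3.2(2). We show that
$$\Delta_i^W=X\quad\text{whenever }W\in N_i\cap P_i\text{ has first coordinate in }\textstyle\bigcap_{j<k}\mathcal S_j.$$
This holds for $i=k$. If it holds for $i+1$, take such a $W$ and any $n$. The lemma gives $q$ with $(W,q)\in N_{i+1}\cap P_{i+1}$ and $\Delta_i^W(n)\simeq\Delta_{i+1}^{W\oplus q}(n)$. The first coordinate is unchanged, so the right side is $X(n)$.

Taking $R=N_0\cap2^\omega$ and $\Gamma=\Delta_0$ completes the proof. ∎

### 3.3 Consequences

*Proof of Theorem 2.2.* List $\mathcal I$ as $X_0,X_1,\ldots$. Let $\mathcal C$ consist of the given tasks together with the task of computing $X$, for each hyperarithmetic set $X\notin\mathcal I$. No member of $\mathcal I$ solves a task in $\mathcal C$.

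We first use Spector's coding [14] to build a set $A$ that solves no task in $\mathcal C$ and whose $j$-th column differs finitely from $X_j$. At the start of step $k$, the first $k$ columns and finitely many other bits are determined. The set $E$ of binary strings consistent with them is computable from a member of $\mathcal I$. Apply Lemma 3.3 to $E$ and the $k$-th pair $(\Phi,C)$, where $\Phi$ consults only the set being built. If case (1) holds, commit $A$ to extend the string it provides. Then copy $X_k$ into the undetermined part of column $k$.

Next build a set $G$ by finite extensions, so that $G$ is 1-generic relative to $A$ and $Z=A\oplus G$ solves no task in $\mathcal C$. For this, alternate the usual steps for genericity with applications of Lemma 3.3 in which $W=A$ and $E$ consists of all binary extensions of the current string.

Define
$$\mathcal S_j=\begin{cases}\{Y\oplus H\in2^\omega:Y^{[j]}=A^{[j]}\}&\text{if }X_j\in\mathcal U,\\[2pt]\{Y\oplus H\in2^\omega:X_j\le_T Y\oplus H\}&\text{if }X_j\notin\mathcal U.\end{cases}$$
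Each of these classes contains $Z$, and is $\Sigma^1_1$ by Fact 1.3. Let $f$ be given by Theorem 3.4. It solves no task in $\mathcal C$.

If $g\gg f$, then every member of $K^g_j$ computes $X_j$, and hence so does $g$ by Fact 1.2(3). Thus $\mathcal I\subseteq\mathcal I(f)$. Conversely, a member of $\mathcal I(f)$ is hyperarithmetic and computable from $f$, so it lies in $\mathcal I$ by the choice of $\mathcal C$. If $X_j\in\mathcal U$, then one functional computes $X_j$ throughout $\mathcal S_j$. Thus $\mathcal U\subseteq\mathcal U(f)$.

Finally, let $X\in\mathcal U(f)$, and take $k,\Gamma,R$ from Theorem 3.4(3). By 1-genericity there is $\rho\subset G$ such that $A\oplus H\in R$ for every set $H\supset\rho$. Let $J=\{j<k:X_j\in\mathcal U\}$ and $B=\bigoplus_{j\in J}X_j$, so that $B\in\mathcal U$. The class
$$L=\{Y\in2^\omega:(\forall j\in J)\,Y^{[j]}=A^{[j]}\ \text{ and }\ Y\oplus H\in R\text{ for every set }H\supset\rho\}$$
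is $\Pi^0_1(B)$ and contains $A$.

Fix $Y\in L$. Every binary string $\tau\supseteq\rho$ extends to a set $H$ computing $X_0,\ldots,X_{k-1}$. For this $H$ we have $Y\oplus H\in R\cap\bigcap_{j<k}\mathcal S_j$, so $\Gamma^{Y\oplus H}=X$. Therefore a search for a binary $\tau\supseteq\rho$ with $\Gamma^{Y\oplus\tau}(n){\downarrow}$ always succeeds, and the value it finds is $X(n)$. This one procedure works for all $Y\in L$. By Fact 1.2(2), $X\le_T B$, and so $X\in\mathcal U$. ∎

The same method determines what a rate of growth can enumerate. Let $\mathcal E(f)$ be the collection of sets that are c.e. in every $g\gg f$. Greenberg, Harrison-Trainor, Patey and Turetsky [4] showed that the sets uniformly c.e. in all sufficiently fast growing functions are the $\Pi^1_1$ sets.

**Theorem 3.5.** *A collection $\mathcal E$ has the form $\mathcal E(f)$ if and only if it is an enumeration ideal of $\Pi^1_1$ sets.*

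*Proof.* Clearly $\mathcal E(f)$ is an enumeration ideal. Given $A\in\mathcal E(f)$, try to build $g\gg f$ that does not enumerate $A$. We use pairs $(\sigma,b)$ that $g$ must respect, starting with $(\emptyset,f)$ and lengthening $\sigma$ at every step.

Consider a functional $\Phi$. If some $\tau$ respecting $(\sigma,b)$ has $\Phi^\tau(n){\downarrow}$ for some $n\notin A$, extend $\sigma$ to $\tau$. Otherwise, if there are $n\in A$ and $b^*$ such that no $\tau$ respecting $(\sigma,b^*)$ has $\Phi^\tau(n){\downarrow}$, replace $b$ by $\max(b,b^*)$. Either action ensures $\operatorname{dom}\Phi^g\ne A$. So for some $\Phi$ neither action is possible, and then
$$n\in A\iff(\forall b^*)(\exists\tau\text{ respecting }(\sigma,b^*))\ \Phi^\tau(n){\downarrow}.$$
Hence $A$ is $\Pi^1_1$.

Conversely, list $\mathcal E$ as $A_0,A_1,\ldots$. We build a set $Z$ by finite extensions, in the manner of Selman [11]. At step $k$ we allow only extensions in which each new element $\langle j,n,s\rangle$ with $j<k$ has $n\in A_j$. The set $E$ of allowed extensions is enumeration reducible to $\bigoplus_{j<k}A_j$.

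Given $\Phi$ and a $\Pi^1_1$ set $B\notin\mathcal E$, the set $D=\{n:(\exists\tau\in E)\,\Phi^\tau(n){\downarrow}\}$ lies in $\mathcal E$, so $D\ne B$. If $D\not\subseteq B$, extend so as to put a number outside $B$ into $\operatorname{dom}\Phi^Z$. Otherwise $\operatorname{dom}\Phi^Z\subseteq D\subsetneq B$. At other steps, make sure that for each $j$ and each $n\in A_j$ some $\langle j,n,s\rangle$ enters $Z$. Then $A_j$ differs finitely from $\{n:(\exists s)\,\langle j,n,s\rangle\in Z\}$. So the $\Pi^1_1$ sets c.e. in $Z$ are exactly the members of $\mathcal E$.

Write $A_j=\operatorname{dom}\Psi_j^Z$. Since $A_j$ is $\Pi^1_1$, the class $\mathcal S_j=\{Y\in2^\omega:A_j\subseteq\operatorname{dom}\Psi_j^Y\}$ is $\Sigma^1_1$. Apply Theorem 3.4 with the tasks of enumerating the $\Pi^1_1$ sets outside $\mathcal E$. For $g\gg f$ we have
$$A_j=\{n:(\forall Y\in K^g_j)\,\Psi_j^Y(n){\downarrow}\},$$
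and this set is c.e. in $g$. So $\mathcal E\subseteq\mathcal E(f)$. Every member of $\mathcal E(f)$ is $\Pi^1_1$ and c.e. in $f$, which gives the reverse inclusion. ∎

## 4. Self-moduli

### 4.1 Background

By Corollary 2.3, the degrees of self-moduli are those with a least sufficient rate of growth. The uniform self-moduli have a classical description: they are the $\Pi^0_1$ singletons (see [7], and [3] for the earlier history). Gerdes [3] asked whether the self-moduli can also be described by definability.

He conjectured that $g$ is a self-modulus exactly when there are a computable tree $T$ with $g\in[T]$ and a $\Pi^0_1$ formula $\phi$ with the following property. For each subtree $\hat T\subseteq T$ with $g\in[\hat T]$, the function $g$ is the unique solution of $\phi$ when the set of extendible nodes of $\hat T$ is supplied as a parameter.

This condition is too weak. The leftmost path $g$ of any computable tree satisfies it. Let $\phi(y)$ say that every initial segment of $y$ belongs to the parameter and that no string in the parameter lies to the left of $y$. By a theorem of Kleene (see [10]), some computable tree has paths but no hyperarithmetic path. Its leftmost path has no modulus at all.

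### 4.2 Definability of Self-moduli

Facts 1.1 and 1.3 say that $g$ has a modulus exactly when it is a $\Sigma^1_1$ singleton. The self-moduli are the functions that remain $\Sigma^1_1$ singletons when the range of the function quantifiers is restricted.

**Definition 4.1.** A *universe* is a subset $\mathcal M$ of $\omega^\omega$ closed under pointwise maximum. A $\Pi^0_1$ class $P$ *defines $g$ in $\mathcal M$* if $g$ is the unique $y\in\mathcal M$ satisfying $(\exists h\in\mathcal M)\,(y,h)\in P$.

**Theorem 4.2.** *Let $g\in\omega^\omega$.*

1. *$g$ is a self-modulus if and only if, in every universe containing $g$, some $\Pi^0_1$ class defines $g$.*
2. *$g$ is a uniform self-modulus if and only if some $\Pi^0_1$ class defines $g$ in every universe containing $g$.*

*Proof.* Let $b\gg g$, and suppose $P$ defines $g$ in the universe $\mathcal M=\{h:b\gg h\}$. Then $P\cap\mathcal M^2$ is nonempty and its members all have first coordinate $g$. By Fact 1.2(2), $b$ computes $g$ by a functional depending only on $P$. This proves both "if" directions.

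For a functional $\Phi$ and a string $\sigma$, let $P(\Phi,\sigma)$ be the $\Pi^0_1$ class of pairs $(y,h)$ such that $\Phi^\tau$ is compatible with $y$ for every string $\tau$ respecting $(\sigma,h)$.

Suppose $g$ is a uniform self-modulus via $\Phi$. Then $(g,g)\in P(\Phi,\emptyset)$. If $(y,h)\in P(\Phi,\emptyset)$, then $y$ is compatible with $\Phi^{\max(g,h)}=g$, so $y=g$. This finishes (2).

To finish (1), suppose no $\Pi^0_1$ class defines $g$ in some universe $\mathcal M\ni g$. We carry out the forcing argument of Groszek and Slaman [5] inside $\mathcal M$. Build a function $f$ respecting a sequence of pairs $(\sigma,b)$ with $b\in\mathcal M$, starting with $(\emptyset,g)$ and lengthening $\sigma$ at every step.

Consider the next functional $\Phi$. If $(g,b)\notin P(\Phi,\sigma)$, extend $\sigma$, respecting $(\sigma,b)$, to a string on which $\Phi$ disagrees with $g$. Otherwise, since $P(\Phi,\sigma)$ does not define $g$, it contains a pair $(y,h)\in\mathcal M^2$ with $y(n)\ne g(n)$ for some $n$. Replace $b$ by $\max(b,h)$. Any value of $\Phi^f(n)$ would now equal both $g(n)$ and $y(n)$, so $\Phi^f(n){\uparrow}$.

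The resulting $f$ majorizes $g$ and does not compute it. ∎

### 4.3 Treeable Degrees Lacking Uniform Self-moduli

Csima and Rossegger [1] call a degree *treeable* if it is the least degree of a member of some $\Pi^0_1$ class in $\omega^\omega$. They proved that above $\mathbf 0''$ the treeable degrees are exactly the strong degrees of categoricity, and they obtained examples from $\Pi^0_1$ singletons.

Every treeable degree contains a self-modulus. Indeed, if $p$ has least degree in $P$ and $g\gg p$, then Fact 1.2(3) applies to the members of $P$ majorized by $g$. We show that a uniform self-modulus need not exist.

**Theorem 4.3.** *Above every hyperarithmetic degree there is a treeable degree containing no $\Pi^0_1$ singleton.*

We need two steps of Harrington's construction.

**Lemma 4.4.** *For every $\Pi^0_1$ class $Q\subseteq2^\omega\times\omega^\omega$ there are a $\Pi^0_1$ class $P\subseteq2^\omega\times\omega^\omega$, bijections $\pi^Y:Q_Y\to P_Y$, and a functional $\Lambda$ such that $(Y\oplus\pi^Y(h))''=\Lambda^{Y''\oplus h}$ for all $(Y,h)\in Q$.*

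*Proof.* Apply Section 3.1 to any $\Pi^0_1$ class, with $V^Y_\sigma=\{\tau:\Phi_e^{Y\oplus\tau}(e){\downarrow}\}$ for $|\sigma|=e+1$. By Lemma 3.1(3), $e\in(Y\oplus\theta^Y(h))'$ exactly when $h{\restriction}(e+1)$ moves after stage $t^Y(h{\restriction}e)$. By Lemma 3.1(1), $Y'\oplus h$ can find that stage. Thus $(Y\oplus\theta^Y(h))'$ is uniformly computable from $Y'\oplus h$.

The same conclusion holds when we start with a $\Pi^0_2$ class. First make it $\Pi^0_1$ by joining $h$ with the least Skolem function for the defining formula, which is uniformly computable from $Y\oplus h$.

Fix a total computable map $d:2^\omega\to2^\omega$ with $d(Y')=Y$. Apply the above to $\{(D,h):D\in2^\omega,\ (d(D),h)\in Q\}$, obtaining $P^1$ and $\theta_1$. Apply it again to the $\Pi^0_2$ class $\{(Y,r):Y\in2^\omega,\ (Y',r)\in P^1\}$, obtaining $P$ and $\theta_0$.

Put $r=\theta_1^{Y'}(h)$ and $\pi^Y(h)=\theta_0^Y(r)$. Then, uniformly,
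$$(Y\oplus\pi^Y(h))''\le_T(Y'\oplus r)'\le_T Y''\oplus h.\qquad∎$$

*Proof of Theorem 4.3.* Let $A$ be hyperarithmetic. The construction of Miller and Martin [9], relative to $A$, gives $A$-computable perfect binary trees $F_0\supseteq F_1\supseteq\cdots$ with a unique common path $B\le_T A''$, such that $\Phi_e^{A\oplus D}$ is total either for all $D\in[F_e]$ or for none. Put $X=A\oplus B$.

The totality problem is uniformly many-one equivalent to the complement of the double jump. So any given finite initial segments of $X$ and $X''$ are shared by $Y$ and $Y''$ whenever $Y=A\oplus D$ with $D\in[F_e]$ and $e$ is large enough. Moreover, for every $e$ and every set, some such $Y$ computes that set, because $F_e$ is perfect and $A$-computable.

By Fact 1.3, $X=\Psi^u$ for some $\Pi^0_1$ singleton $u$, which we may take to have positive values. The pair $(X,u)$ is then a $\Pi^0_1$ singleton, since it suffices to say that $\Psi^u$ is compatible with $X$. Hence there are uniformly decidable trees $U^Y$ on the positive integers with $[U^X]=\{u\}$ and $[U^Y]=\emptyset$ for $Y\ne X$.

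Let $H=X''\oplus u$. This is hyperarithmetic, so there are also uniformly decidable trees $U_1^Y$ on the positive integers that have a path exactly when $H\le_T Y$. For $Y\in2^\omega$, let $Q_Y$ be the set of paths through
$$U^Y\cup\{\rho^\frown0^\frown\rho':\rho\in U^Y,\ \rho'\in U_1^Y\}.$$
Since $H\not\le_T X$, we have $Q_X=\{u\}$. Take $P,\pi,\Lambda$ from Lemma 4.4 and put $p=\pi^X(u)$. Then $X\oplus p\le_T H$, and every member of $P$ other than $(X,p)$ computes $H$. So the degree of $X\oplus p$ is treeable, and it lies above $A$.

Suppose this degree contained a $\Pi^0_1$ singleton $v$, say with $v=\Phi^{X\oplus p}$ and $X\oplus p=\Delta^v$. Then $(X,p)$ would be the only pair $(Y,q)$ satisfying the $\Pi^0_2$ statement

> $\Phi^{Y\oplus q}$ is total, it satisfies the $\Pi^0_1$ definition of $v$, and $\Delta$ computes $Y\oplus q$ from it.

The truth of this statement is determined by one fixed bit of $(Y\oplus q)''$. Choose $\ell$ so that $\Lambda^{X''\oplus u}$ computes this bit using only $X''{\restriction}\ell$ and $u{\restriction}\ell$. By the choice of $X$, there is a set $Y\ge_T H$ with $Y''{\restriction}\ell=X''{\restriction}\ell$ and $u{\restriction}\ell\in U^Y$. Let $h\in Q_Y$ consist of $u{\restriction}\ell$, then $0$, then a path through $U_1^Y$. Then $(Y,\pi^Y(h))$ also satisfies the statement. But $Y\ne X$, a contradiction. ∎

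**Corollary 4.5.** *There is a strong degree of categoricity above $\mathbf 0''$ that contains no $\Pi^0_1$ singleton. It is not the strong degree of categoricity of any rigid structure.*

*Proof.* Apply Theorem 4.3 above $\mathbf 0''$, followed by the theorem of Csima and Rossegger. If a rigid structure has strong degree of categoricity $\mathbf d$, then the unique isomorphism between two of its computable copies has degree $\mathbf d$. The join of this isomorphism with its inverse is a $\Pi^0_1$ singleton. ∎

Theorem 3.5 does not separate uniform from non-uniform enumeration. The proof of Theorem 2.2 used the fact that the cone above a hyperarithmetic set is $\Sigma^1_1$, and we have no substitute for this when the set is merely $\Pi^1_1$.

**Question 4.6.** Let $\mathcal E_0\subseteq\mathcal E_1$ be enumeration ideals of $\Pi^1_1$ sets. Is there a function $f$ with $\mathcal E(f)=\mathcal E_1$ such that $\mathcal E_0$ is exactly the collection of sets uniformly c.e. in all $g\gg f$?
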